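\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Random Periodic Solutions of SDEs with Multiplicative Linear Noise:\\ A Counterexample and a Corrected Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Feng, Wu and Zhao (J.~Funct.~Anal.~271, 2016) asserts that a semilinear SDE with a hyperbolic linear part, commuting linear noise and a smooth periodic nonlinearity, bounded together with its Jacobian, has a random periodic solution on Wiener space. We show that this is false, so the theorem has no proof at its stated strength. The counterexample is an equation in $\R^4$ with a compactly supported nonlinearity. It has no random periodic solution of any period, even an anticipating one. We then give short proofs of two corrected statements. For every bounded continuous periodic nonlinearity, a random periodic solution exists on an extension of Wiener space; this recovers the asserted existence of a periodic measure under the original hypotheses. On Wiener space itself a solution exists for scalar equations, for order-preserving systems, and for conformal noise under a Lipschitz bound whose constant cannot be increased. No Malliavin calculus or localisation is needed.
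\end{abstract}

\section{Introduction}

A periodically forced system that is also subject to noise rarely repeats its motion exactly. One can still ask for a solution that repeats itself when the noise is shifted by one period. Such random periodic solutions were introduced by Zhao and Zheng \cite{ZZ} for cocycles, and by Feng, Zhao and Zhou \cite{FZZ} for semiflows. The latter paper approaches equations with additive noise through infinite horizon integral equations, Wiener--Sobolev compactness and Schauder's theorem. Feng, Wu and Zhao applied this method to multiplicative linear noise, for SDEs in \cite{FWZ} and for SPDEs in \cite{FWZ2}. Our subject is the main theorem of \cite{FWZ}.

Let $(\Omega,\cF,\PP)$ be the canonical space of a two-sided Brownian motion $W_t(\omega)=\omega(t)$ in $\R^M$, with shifts $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. The equation is
\begin{equation}\label{sde}
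du=Au\,dt+F(t,u)\,dt+\sum_{k=1}^MB_ku\circ dW^k_t,\qquad u\in\R^d.
\end{equation}
Throughout, $F$ is bounded and continuous, $F(t+\tau,x)=F(t,x)$ for some $\tau>0$, and the matrices satisfy the standing assumptions of \cite{FWZ}:

\medskip
\noindent\textbf{Condition (C).} Any two of $A,A^*,B_1,B_1^*,\dots,B_M,B_M^*$ commute.

\noindent\textbf{Condition (H).} The smallest modulus $\mu$ of an eigenvalue of $\frac12(A+A^*)$ is positive.
\medskip

When $F$ is Lipschitz in $x$ (always understood uniformly in $t$), we write $u(t,s,\omega)$ for the flow of (\ref{sde}).

\begin{defi}[\cite{FZZ,FWZ}]\label{def}
A \emph{random periodic solution} of period $\tau$ is a family of random variables $Y(t,\cdot):\Omega\to\R^d$, $t\in\R$, such that for each pair $s\le t$, almost surely,
\begin{equation}\label{rps}
u(t,s,\omega)Y(s,\omega)=Y(t,\omega),\qquad Y(s+\tau,\omega)=Y(s,\theta_\tau\omega).
\end{equation}
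\end{defi}

We let the null set depend on $s$ and $t$, and require neither adaptedness nor integrability. A non-existence result is strongest in this form.

Let $P^+$ and $P^-$ be the orthogonal projections onto the positive and negative spectral subspaces of $\frac12(A+A^*)$, and put $\Phi(t,\omega)=\exp\{At+\sum_kB_kW^k_t\}$. The associated infinite horizon random integral equation (IHRIE) is
\begin{equation}\label{ihrie}
\begin{split}
Y(t,\omega)={}&\int_{-\infty}^t\Phi(t-s,\theta_s\omega)P^-F(s,Y(s,\omega))\,ds\\
&-\int_t^{\infty}\Phi(t-s,\theta_s\omega)P^+F(s,Y(s,\omega))\,ds.
\end{split}
\end{equation}
The main theorem of \cite{FWZ} is the following assertion. We use the numbering of the arXiv version.

\begin{claim}[{\cite[Theorem 4.9]{FWZ}}]\label{claim}
If in addition $F$ is $C^3$ and $\nabla_xF$ is bounded, then (\ref{ihrie}) has a jointly measurable solution $Y:\R\times\Omega\to\R^d$ with $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$.
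\end{claim}

\emph{Claim \ref{claim} is false.} Theorem \ref{counter} gives a counterexample with $d=4$. Example \ref{saddle} extends it to every higher dimension, with both stable and unstable directions. Remark \ref{gap} locates the step of \cite{FWZ} that fails. We make no assertion about the theorems of \cite{FZZ,FWZ2}.

The idea is as follows. We let the noise rotate $\R^4$ about the origin, its only fixed point. A copy of the projective plane passes through the origin and is preserved by these rotations. On this surface the drift rotates about a second axis, and so moves the origin. A Lyapunov function confines any random periodic solution to a set on which the flow consists of rotations, and this forces the solution to be non-random. A non-random solution must stay where the noise vanishes, which the drift forbids.

The closest earlier result known to us is due to Ochs and Oseledets \cite{OO}, who showed that topological fixed point theorems fail for general random dynamical systems. The point here is to obtain such a failure within the smooth white noise equations (\ref{sde}); we know of no earlier counterexample to Claim \ref{claim}. Random rotations as an obstruction to measurability with respect to the noise go back to Tsirelson \cite{Ts}. Our Lemma \ref{rigid} is a version of a classical fact from the random ergodic theorem \cite{Ka,RN}. The geometry was suggested by group actions on balls without a common fixed point \cite{FR}.

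Much of Claim \ref{claim} can be saved by an elementary argument. We solve (\ref{ihrie}) for each fixed $\omega$ and keep the whole compact set of solutions. Averaging a measurable selection gives a random periodic solution on an extension of $\Omega$ (Theorem \ref{ext}), and hence a periodic measure (Corollary \ref{pm}). This is the Krylov--Bogolyubov method for random compact sets \cite{Ar,Cr}. Enlarged probability spaces were used for random periodic processes by Feng and Zhao \cite{FZ}. When the solution set has a greatest element, no extension is needed (Theorem \ref{strong}). There we use two standard devices: extremal solutions of order-preserving systems \cite{AC}, and indefinite quadratic Lyapunov functions \cite{Co}. No result of \cite{FWZ} is used.

\section{Preliminaries: the exponential dichotomy and the IHRIE}

After discarding a shift-invariant null set, we take $\Omega$ to consist of the continuous paths with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$. With the norm $\sup_t|\omega(t)|/(1+|t|)$ this is a separable Banach space. Its Borel $\sigma$-field is $\cF$, and each $\theta_s$ is a homeomorphism. Let $\cC=C(\R,\R^d)$ carry the topology of locally uniform convergence, and let $\sigma y=y(\cdot+\tau)$.

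Call $y\in\cC$ a \emph{trajectory} for $\omega$ if
\begin{equation}\label{traj}
\frac{d}{dt}\big(\Phi(t,\omega)^{-1}y(t)\big)=\Phi(t,\omega)^{-1}F(t,y(t)),\qquad t\in\R.
\end{equation}
This is an ordinary differential equation for $\Phi^{-1}y$. If $F$ is Lipschitz in $x$, there is exactly one trajectory with $y(s)=x$, and $u(t,s,\omega)x$ is its value at time $t$. In particular $u(t,s,\omega)$ is a bijection of $\R^d$. For non-random $x$ and $t\ge s$, It\^o's formula identifies this trajectory with the usual solution of (\ref{sde}).

Since $\Phi(t-s,\theta_s\omega)=\Phi(t,\omega)\Phi(s,\omega)^{-1}$, the right side of (\ref{ihrie}) is given by the map
\[
\cM(\omega,y)(t)=\int_\R G(t,s,\omega)F(s,y(s))\,ds,\qquad
G(t,s,\omega)=\begin{cases}\Phi(t,\omega)\Phi(s,\omega)^{-1}P^-,&s\le t,\\
-\Phi(t,\omega)\Phi(s,\omega)^{-1}P^+,&s>t.\end{cases}
\]

\begin{lem}[Exponential dichotomy]\label{dich}
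For every compact $K\subset\Omega$ and $0<\epsilon<\mu$ there is a constant $C$ such that
\[
\|G(t,s,\omega)\|\le Ce^{2\epsilon|t|-(\mu-\epsilon)|t-s|},\qquad t,s\in\R,\ \omega\in K.
\]
\end{lem}

\begin{proof}
By (C), the symmetric and skew-symmetric parts of $A$ and the $B_k$ all commute with each other and with $P^\pm$. The skew-symmetric parts exponentiate to orthogonal matrices. Thus, with $\beta=\sum_k\|B_k\|$,
\[
\|G(t,s,\omega)\|\le\exp\{-\mu|t-s|+\beta|\omega(t)|+\beta|\omega(s)|\}.
\]
The convergence $\omega(s)/s\to0$ is uniform on the compact set $K$, so $\beta|\omega(s)|\le C'+\epsilon|s|$ there. Now use $|s|\le|t|+|t-s|$.
\end{proof}

Hence $\cM(\omega,y)$ is defined for every measurable function $y$. Splitting the integrals at $0$ and using $P^-+P^+=I$ gives
\begin{equation}\label{voc}
\cM(\omega,y)(t)=\Phi(t,\omega)\Big(\cM(\omega,y)(0)+\int_0^t\Phi(s,\omega)^{-1}F(s,y(s))\,ds\Big).
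\end{equation}
So $\cM(\omega,y)\in\cC$, and every fixed point of $\cM(\omega,\cdot)$ is a trajectory.

\begin{lem}\label{implies}
Let $F$ be Lipschitz in $x$ and let $Y$ be jointly measurable. Suppose that for each $t$, both (\ref{ihrie}) and $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$ hold almost surely. Then $Y$ is a random periodic solution.
\end{lem}

\begin{proof}
Put $\tilde Y(\cdot,\omega)=\cM(\omega,Y(\cdot,\omega))$. For each $t$ we have $\tilde Y(t)=Y(t)$ a.s. By Fubini's theorem, for almost every $\omega$ the two functions of $t$ agree almost everywhere. For such $\omega$, the function $\tilde Y(\cdot,\omega)$ is a fixed point of $\cM(\omega,\cdot)$, hence a trajectory. This gives (\ref{rps}).
\end{proof}

\section{The non-existence of random periodic solutions}

In this section we identify $\R^4$ with $\mathbb{C}^2$, fix any real $\lambda\ne0$ and any $M\ge1$, and take
\[
A=-I,\qquad B_1=B,\quad B(z,w)=(i\lambda z,2i\lambda w),\qquad B_k=0\quad(k\ge2).
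\]
Since $B^*=-B$, Conditions (C) and (H) hold, with $\mu=1$. We write $W$ for $W^1$.

\begin{thm}\label{counter}
For every $\eta>0$ there is a smooth, compactly supported $F:\R^4\to\R^4$, independent of $\lambda$ and with $\|\nabla F\|_\infty\le1+\eta$, such that
\begin{equation}\label{ex}
du=(-u+F(u))\,dt+Bu\circ dW_t
\end{equation}
has no random periodic solution of any period $\tau>0$. Consequently Claim \ref{claim} is false.
\end{thm}

We need one probabilistic lemma. Let $\cF_s^t$ be generated by the increments of all $M$ Brownian motions on $[s,t]$.

\begin{lem}\label{rigid}
Let $\xi\in L^2(\Omega,\R^N)$, and let $O$ be an $\cF_0^\tau$-measurable random orthogonal matrix. If $\xi\circ\theta_\tau=O\xi$ a.s., then $\xi$ is a.s.\ constant.
\end{lem}

\begin{proof}
For integers $m,n\ge0$ put $\xi_{m,n}=\E[\xi\,|\,\cF_{-m\tau}^{n\tau}]$. If $n\ge1$, conditioning the hypothesis on $\cF_{-m\tau}^{n\tau}$ gives
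\[
\xi_{m+1,n-1}\circ\theta_\tau=O\,\xi_{m,n}.
\]
Subtract this from the hypothesis and take $L^2$ norms. We get $\|\xi-\xi_{m+1,n-1}\|_2=\|\xi-\xi_{m,n}\|_2$. Therefore
\[
\|\xi-\xi_{2n,0}\|_2=\|\xi-\xi_{0,2n}\|_2=\|\xi-\xi_{n,n}\|_2,
\]
and the last term tends to $0$ by martingale convergence. But $\xi_{2n,0}$ and $\xi_{0,2n}$ are independent, so $\E|\xi|^2=\lim_n\E\langle\xi_{2n,0},\xi_{0,2n}\rangle=|\E\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\textbf{Step 1: the surface.} On the unit sphere $\mathbb{S}^2\subset\R^3$ define
\[
V(q)=(q_3\zeta,\ \zeta^2)\in\mathbb{C}^2,\qquad\zeta=q_1+iq_2.
\]
Then $V(q)=V(q')$ exactly when $q'=\pm q$. Also $V$ is an immersion. Indeed, suppose that $dV_q(\dot q)=(\dot q_3\zeta+q_3\dot\zeta,\,2\zeta\dot\zeta)$ vanishes for a tangent vector $\dot q$. If $\zeta\ne0$, the second component gives $\dot\zeta=0$ and the first gives $\dot q_3=0$. If $\zeta=0$, tangency gives $\dot q_3=0$ and the first component gives $\dot\zeta=0$. Hence $\Sigma=V(\mathbb{S}^2)$ is a smooth compact embedded surface, the classical model of the projective plane in $\R^4$ \cite{HC}. It lies in the closed unit ball, since $|V(q)|=|\zeta|$, and it contains $0=V(e_3)$.

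Consider the skew-symmetric maps $J_1q=(0,-q_3,q_2)$ and $J_3q=\lambda(-q_2,q_1,0)$. We have
\begin{equation}\label{equiv}
V(e^{aJ_3}q)=e^{aB}V(q),\qquad a\in\R.
\end{equation}
So the rotations $e^{aB}$ preserve $\Sigma$ and the function $\delta(x)=\operatorname{dist}(x,\Sigma)$. Since $V$ is even, the formula
\[
R(V(q))=dV_q(J_1q)
\]
defines a smooth tangent vector field $R$ on $\Sigma$. Note that $R(0)=(-i,0)\ne0$.

By the tubular neighbourhood theorem there is $r_0\in(0,1)$ such that the nearest point $p(x)\in\Sigma$ is unique and smooth on $\{\delta<2r_0\}$. On this set $\nabla(\frac12\delta^2)(x)=x-p(x)$, and this vector is normal to $\Sigma$ at $p(x)$.

\medskip
\noindent\textbf{Step 2: the drift.} Choose smooth, compactly supported functions $\chi,g:[0,\infty)\to[0,\infty)$ with
\begin{gather*}
\chi=1\text{ near }0,\qquad\chi>0\text{ on }[0,r_0),\qquad\chi=0\text{ on }[r_0,\infty),\\
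g(r)=r\text{ for }r\le2,\qquad g(r)<r\text{ for }r>2,\qquad|g'|\le1.
\end{gather*}
For $\kappa>0$ set
\begin{equation}\label{F}
F(x)=g(|x|)\frac{x}{|x|}+\kappa\,\chi(\delta(x))\big(R(p(x))+p(x)-x\big).
\end{equation}
The first term is $x$ for $|x|\le2$, and the second is taken to be $0$ where $\delta\ge r_0$. Thus $F$ is smooth and compactly supported. The Jacobian of the first term is symmetric with eigenvalues $g'(|x|)$ and $g(|x|)/|x|$, so its norm is at most $1$. Fix $\kappa$ so small that $\|\nabla F\|_\infty\le1+\eta$.

Put $b(x)=F(x)-x$. Equation (\ref{traj}) for a trajectory becomes
\begin{equation}\label{ode}
\frac{d}{dt}\big(e^{-W_tB}y(t)\big)=e^{-W_tB}\,b(y(t)).
\end{equation}

\medskip
\noindent\textbf{Step 3: the flow.} Partition $\R^4$ into the four sets
\[
\Sigma,\qquad U=\{0<\delta<r_0\},\qquad Z=\{\delta\ge r_0,\ |x|\le2\},\qquad U'=\{|x|>2\}.
\]
Each is preserved by the rotations $e^{aB}$. On $Z$ we have $b=0$, so
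\begin{equation}\label{onZ}
u(t,0,\omega)x=e^{W_tB}x,\qquad x\in Z.
\end{equation}
On $\Sigma$ we have $b=\kappa R$. Let $N_t$ solve the linear equation $\dot N_t=\kappa e^{-W_tJ_3}J_1e^{W_tJ_3}N_t$ with $N_0=I$, and put $Q_t=e^{W_tJ_3}N_t$. The coefficient matrix is skew-symmetric, so $Q_t$ is orthogonal. Moreover $Q_\tau$ is $\cF_0^\tau$-measurable. By (\ref{equiv}) and its derivative in $q$,
\[
\frac{d}{dt}\big(e^{-W_tB}V(Q_tq)\big)=\frac{d}{dt}V(N_tq)
=\kappa\,dV_{N_tq}\big(e^{-W_tJ_3}J_1Q_tq\big)=\kappa e^{-W_tB}R(V(Q_tq)).
\]
Comparing with (\ref{ode}), we obtain
\begin{equation}\label{onS}
u(t,0,\omega)V(q)=V(Q_tq),\qquad q\in\mathbb{S}^2.
\end{equation}

The bijection $u(t,0,\omega)$ therefore maps $\Sigma\cup Z$ onto itself, and so maps the complement $U\cup U'$ onto itself. The sets $U$ and $U'$ are open and disjoint, so a trajectory that starts in one of them stays in it. As $\delta$ and $|\cdot|$ are invariant under $e^{aB}$, we may differentiate them along a trajectory by means of (\ref{ode}):
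\begin{align*}
\frac{d}{dt}\,\tfrac12\delta(y)^2&=\langle y-p(y),b(y)\rangle=-\kappa\chi(\delta(y))\,\delta(y)^2<0&&\text{in }U,\\
\frac{d}{dt}\,|y|&=\langle y/|y|,b(y)\rangle=g(|y|)-|y|<0&&\text{in }U'.
\end{align*}
Define a bounded Borel function by $H=\delta$ on $U$, $H(x)=\arctan|x|$ on $U'$, and $H=0$ on $\Sigma\cup Z$. We have shown that
\begin{equation}\label{lyap}
H(u(\tau,0,\omega)x)\le H(x),\quad\text{with equality only if }x\in\Sigma\cup Z.
\end{equation}

\medskip
\noindent\textbf{Step 4: a random periodic solution is non-random.} Suppose that $Y$ is a random periodic solution of period $\tau$. Fix $s$ and put $\xi(\omega)=Y(s,\theta_{-s}\omega)$. The equation is autonomous, so $u(s+\tau,s,\theta_{-s}\omega)=u(\tau,0,\omega)$. Hence (\ref{rps}) gives
\begin{equation}\label{fix}
\xi(\theta_\tau\omega)=u(\tau,0,\omega)\,\xi(\omega)\quad\text{a.s.}
\end{equation}
Since $\theta_\tau$ preserves $\PP$, we have $\E H(\xi\circ\theta_\tau)=\E H(\xi)$. By (\ref{lyap}), $\xi\in\Sigma\cup Z$ a.s.

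Give $\R^{3\times3}\oplus\R^4$ its Euclidean norm, and define a bounded continuous injection $\iota$ of $\Sigma\cup Z$ into this space by
\[
\iota(V(q))=(qq^*,0),\qquad\iota(x)=(0,x)\quad(x\in Z).
\]
By (\ref{onZ}), (\ref{onS}) and (\ref{fix}), we have $\iota(\xi)\circ\theta_\tau=O\,\iota(\xi)$ a.s., where
\[
O(X,x)=(Q_\tau XQ_\tau^*,\ e^{W_\tau B}x).
\]
The linear map $O$ is orthogonal and $\cF_0^\tau$-measurable. By Lemma \ref{rigid}, $\iota(\xi)$ is a.s.\ constant. Thus $Y(s)$ is a.s.\ constant for every $s$.

\medskip
\noindent\textbf{Step 5: there is no non-random solution.} By Step 4 and continuity of paths, the solution of (\ref{ex}) that starts from the constant $Y(0)$ is a.s.\ equal to a non-random continuous function $y(t)$, $t\ge0$. The It\^o form of (\ref{ex}) reads
\[
\int_0^tBy(r)\,dW_r=y(t)-y(0)-\int_0^t\big(b(y(r))+\tfrac12B^2y(r)\big)\,dr.
\]
The right side is non-random, so the variance $\int_0^t|By(r)|^2dr$ of the left side vanishes. As $B$ is invertible, $y\equiv0$. The same identity then gives $b(0)=0$. This contradicts $b(0)=\kappa R(0)\ne0$.

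Finally, $F$ satisfies every hypothesis of Claim \ref{claim}, for any $\tau$. By Lemma \ref{implies}, the conclusion of the claim would provide a random periodic solution. So the claim is false.
\end{proof}

\begin{rmk}\label{gap}
To apply Schauder's theorem, \cite[Lemma 4.7]{FWZ} asserts that a truncation of $\cM$ sends a whole linear space of Malliavin differentiable processes into a relatively compact set. The estimates given there (see the terms $L_3$ and $L_4$) control the Malliavin derivative of the image in terms of that of the argument. They are finite for each process, but they are not uniform over the space, and the compactness criterion \cite[Theorem 4.1]{FWZ} needs uniform bounds. In our example $\Phi(t,\omega)$ is $e^{-t}$ times an orthogonal matrix, so truncation at a high level changes nothing. Thus the local existence result \cite[Proposition 4.2]{FWZ} already fails.
\end{rmk}

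\section{The existence of random periodic solutions and periodic measures}

We return to the general equation (\ref{sde}). Put
\[
\cS(\omega)=\{y\in\cC:\cM(\omega,y)=y\},\qquad\Gamma=\{(\omega,y):y\in\cS(\omega)\}.
\]

\begin{lem}\label{sets}
The following statements hold.
\begin{enumerate}
\item[(i)] $\Gamma$ is closed, and $\Gamma\cap(K\times\cC)$ is compact for every compact $K\subset\Omega$.
\item[(ii)] $\cS(\omega)$ is nonempty and compact, and $\cS(\theta_\tau\omega)=\sigma\cS(\omega)$.
\item[(iii)] If $D\subset\cC$ is closed, then so is $\{\omega:\cS(\omega)\cap D\ne\emptyset\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subset\Omega$ be compact. By Lemma \ref{dich} and dominated convergence, $\cM(\omega,y)(0)$ is bounded and continuous on $K\times\cC$. The matrices $\Phi(t,\omega)^{\pm1}$ are bounded and uniformly continuous on each $[-n,n]\times K$. So (\ref{voc}) shows that $\cM$ is continuous on $K\times\cC$ and, by the Arzel\`a--Ascoli theorem, that $\cM(K\times\cC)$ is relatively compact. A convergent sequence together with its limit is compact, so $\cM$ is continuous on $\Omega\times\cC$. This proves (i). Applying (i) to such a sequence proves (iii).

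The Schauder--Tychonoff theorem says that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Apply it to $\cM(\omega,\cdot)$ on the closed convex hull of its range, which is compact because $\cC$ is a Fr\'echet space. This gives $\cS(\omega)\ne\emptyset$. Finally, $G(t+\tau,s+\tau,\omega)=G(t,s,\theta_\tau\omega)$ and $F$ is periodic, so $\sigma\cM(\omega,y)=\cM(\theta_\tau\omega,\sigma y)$. This completes (ii).
\end{proof}

Thus $\Gamma$ is a Polish space and $T(\omega,y)=(\theta_\tau\omega,\sigma y)$ is a homeomorphism of $\Gamma$. The next theorem is Claim \ref{claim} with $(\Omega,\PP,\theta_\tau)$ replaced by an extension. It needs no smoothness of $F$.

\begin{thm}\label{ext}
There is a $T$-invariant probability measure $\nu$ on $\Gamma$ whose marginal on $\Omega$ is $\PP$. Hence, writing $\gamma=(\omega,y)$, the process $W_t(\gamma)=\omega(t)$ is a Brownian motion on $(\Gamma,\nu)$, the jointly measurable process $Y(t,\gamma)=y(t)$ solves the IHRIE driven by $W$, and
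\[
Y(t+\tau,\gamma)=Y(t,T\gamma)\qquad\text{for all }t\in\R,\ \gamma\in\Gamma.
\]
\end{thm}

\begin{proof}
We use the selection theorem of Kuratowski and Ryll-Nardzewski \cite{KRN}: a map $\cS$ from a measurable space to the nonempty closed subsets of a Polish space has a measurable selection if $\{\omega:\cS(\omega)\cap D\neq\emptyset\}$ is measurable for every open $D$. Open subsets of $\cC$ are countable unions of closed sets, so Lemma \ref{sets} provides a measurable $\psi$ with $\psi(\omega)\in\cS(\omega)$.

Let $\nu_0$ be the law of $(\omega,\psi(\omega))$, and let $\nu_n=\frac1n\sum_{j=0}^{n-1}T^j_*\nu_0$ for $n\ge1$. Every $\nu_n$ has marginal $\PP$, so for compact $K\subset\Omega$ it gives mass $\PP(K)$ to the compact set $\Gamma\cap(K\times\cC)$. As $\PP$ is tight, so is the sequence $(\nu_n)$. By Prokhorov's theorem a subsequence converges weakly to a probability measure $\nu$ on $\Gamma$, again with marginal $\PP$. It is invariant, because $T$ is continuous and $T_*\nu_n-\nu_n$ has total variation at most $2/n$. The remaining assertions follow from the definitions of $\Gamma$ and $T$.
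\end{proof}

Only the shift $\theta_\tau$ is lifted to $\Gamma$; it is the only one in the periodicity condition. The following consequence does not mention the extension, and it holds in particular under the hypotheses of Claim \ref{claim}.

\begin{cor}\label{pm}
Let $F$ be Lipschitz in $x$, and consider the skew product
\[
\Theta(t+s,s)(\omega,x)=\big(\theta_t\omega,\ u(t+s,s,\theta_{-s}\omega)x\big).
\]
It has a periodic measure. That is, there are probability measures $\rho_s$ on $\Omega\times\R^d$ with marginal $\PP$ such that $\Theta(t+s,s)_*\rho_s=\rho_{t+s}$ and $\rho_{s+\tau}=\rho_s$ for all $s\in\R$ and $t\ge0$.
\end{cor}

\begin{proof}
Let $\rho_s$ be the law of $(\theta_s\omega,y(s))$ under $\nu$. Since $y$ is a trajectory for $\omega$, the map $\Theta(t+s,s)$ sends this point to $(\theta_{t+s}\omega,y(t+s))$. The invariance of $\nu$ under $T$ gives $\rho_{s+\tau}=\rho_s$.
\end{proof}

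We now give three cases in which the conclusion of Claim \ref{claim} holds unchanged. Vectors and functions are ordered coordinatewise.

\begin{thm}\label{strong}
Let $F$ be Lipschitz in $x$ with constant $L$, and assume one of the following:
\begin{enumerate}
\item[(a)] $d=1$;
\item[(b)] $A$ and all $B_k$ are diagonal, and $x\mapsto(P^--P^+)F(t,x)$ preserves order for each $t$;
\item[(c)] each $B_k+B_k^*$ is a multiple of the identity, and $L<\mu$.
\end{enumerate}
Then (\ref{ihrie}) has a jointly measurable solution $Y:\R\times\Omega\to\R^d$ with $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$ for all $t$ and $\omega$. In case (c) the solution of (\ref{ihrie}) is unique.
\end{thm}

\begin{proof}
Define $Y_i(t,\omega)=\max\{y_i(t):y\in\cS(\omega)\}$ for $1\le i\le d$. This is continuous in $t$, because $\cS(\omega)$ is compact in $\cC$. It is upper semicontinuous in $\omega$ by Lemma \ref{sets}(iii), and therefore jointly measurable. Lemma \ref{sets}(ii) gives the periodicity. It remains to show, for fixed $\omega$, that $Y=Y(\cdot,\omega)$ belongs to $\cS(\omega)$.

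(a) Scalar trajectories do not cross. So $Y$ is the element of $\cS(\omega)$ with the largest value at $0$.

(b) The matrix $G(t,s,\omega)(P^--P^+)$ has nonnegative entries, and $(P^--P^+)^2=I$. Hence $\cM(\omega,\cdot)$ preserves order. It follows that $\cM(\omega,Y)\ge y$ for every $y\in\cS(\omega)$, so $\cM(\omega,Y)\ge Y$. The iterates of $Y$ increase and lie in a compact set, so they converge in $\cC$ to a fixed point $y^*\ge Y$. By the definition of $Y$, we have $y^*=Y$.

(c) We show that $\cS(\omega)$ is a single point. The matrix $E_t=\exp\{\sum_kB_kW^k_t\}$ is a positive multiple of an orthogonal matrix. For $y,\tilde y\in\cS(\omega)$ put $z(t)=E_t^{-1}(y(t)-\tilde y(t))$. By (\ref{traj}), $z$ is $C^1$ and $|\dot z-Az|\le L|z|$. Thus $h=|P^+z|^2-|P^-z|^2$ satisfies
\[
\dot h=2\langle(P^+-P^-)z,\dot z\rangle\ge c|z|^2\ge c|h|,\qquad c=2(\mu-L)>0.
\]
So $e^{-ct}h$ and $e^{ct}h$ are nondecreasing. By Lemma \ref{dich} and the sublinear growth of $\omega$, we have $|z(t)|=O(e^{\epsilon|t|})$ for every $\epsilon>0$. Hence $e^{-ct}h\to0$ as $t\to\infty$, which gives $h\le0$. Likewise $e^{ct}h\to0$ as $t\to-\infty$, which gives $h\ge0$. Therefore $\dot h\equiv0$, and so $z\equiv0$.
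\end{proof}

\begin{rmk}
The equation of Theorem \ref{counter} has $B+B^*=0$ and $L\le(1+\eta)\mu$. So the condition $L<\mu$ in (c) cannot be replaced by $L<C\mu$ for any $C>1$.
\end{rmk}

\section{Applications and examples}

\begin{exmp}\label{saddle}
The failure of Claim \ref{claim} does not depend on $A$ being stable or on $F$ being autonomous. For $d\ge5$, adjoin to (\ref{ex}) the equations
\[
du_j=\big(u_j+\sin(2\pi t/\tau)\big)\,dt,\qquad5\le j\le d.
\]
All hypotheses of the claim still hold, $A$ has eigenvalues of both signs, and the nonlinearity has least period $\tau$. The first four coordinates of a random periodic solution would contradict Theorem \ref{counter}. Thus Claim \ref{claim} is true for $d=1$ and false for every $d\ge4$. We do not know whether it holds for $d=2$ or $d=3$.
\end{exmp}

\begin{exmp}
Without noise, (\ref{ex}) has the smooth periodic solution $z(t)=V(e^{\kappa tJ_1}e_3)$, of least period $\pi/\kappa$. For any noise intensity $\lambda\neq0$, however small, it has no random periodic solution. This disproves \cite[Theorem 5.2]{FWZ}, which derives a random periodic solution from a periodic solution of the noiseless equation. It also disproves \cite[Theorem 4.11]{FWZ}. In both cases one takes the additive noise coefficients to be zero.

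The periodic measure survives, as Corollary \ref{pm} says it must. Let $m$ be the image under $V$ of the uniform distribution on $\mathbb{S}^2$. By (\ref{onS}) the flow preserves $m$, so $\rho_s=\PP\otimes m$ is a periodic measure for every period.
\end{exmp}

\end{document}
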